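\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dx}{\D x}
\newcommand{\dt}{\D t}
\newcommand{\ep}{\varepsilon}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
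\newcommand{\cV}{\mathcal{V}}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}


\begin{document}

\title[One--sided Lipschitz dissipative solutions]{Dissipative solutions to the Euler system with one--sided Lipschitz velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a dissipative solution of the isentropic Euler system with bounded initial density is an energy conserving weak solution whenever its velocity satisfies a one--sided Lipschitz condition. No further regularity is assumed, vacuum is allowed, and the domain may be a torus, a cube, or any smooth bounded domain. On the torus and on the cube, such a solution is also unique and stable among all dissipative solutions if it is bounded and stays away from vacuum. This removes the Besov hypotheses from the compatibility theorem of Breit, Feireisl and Hofmanov\'a and from the uniqueness theorem of Feireisl, Ghoshal and Jana.
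\end{abstract}

\maketitle

\section{Introduction}

The density $\vr=\vr(t,x)$ and the momentum $\vm=\vr\vu$ of an isentropic inviscid gas in a domain $\Omega$ of dimension $N\geq1$ obey the \emph{Euler system}
\begin{equation}\label{i1}
\begin{split}
\partial_t\vr+\Div\vm&=0,\\
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\Grad p(\vr)&=0,
\end{split}
\end{equation}
with $p(\vr)=a\vr^\gamma$, $a>0$, $\gamma>1$. The boundary, if there is one, is impermeable. The kinetic and the internal energy are
\[
K(t)=\intO{\frac12\frac{|\vm|^2}{\vr}},\qquad \cP(t)=\intO{P(\vr)},\qquad P(\vr)=\frac{a}{\gamma-1}\vr^\gamma .
\]

For $N\geq2$, weak solutions are in general not unique, even if they satisfy the energy inequality \cite{CDK}. Limits of consistent approximations are only known to solve \eqref{i1} up to a positive semi--definite defect in the momentum flux. Breit, Feireisl and Hofmanov\'a \cite{BFH} call such objects \emph{dissipative solutions}. Their compatibility theorem \cite[Theorem 4.5]{BFH} says that the defect vanishes under the \emph{one--sided Lipschitz condition}
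\begin{equation}\label{i2}
\mathbb D\vu+d(t)\mathbb I\geq0,\qquad \mathbb D\vu=\tfrac12(\Grad\vu+\Grad\vu^t),\qquad 0\leq d\in L^1(0,T),
\end{equation}
provided that, in addition, $\Omega$ is a cube, the solution is bounded and away from vacuum, and $\vr,\vm,\vu$ belong to the space--time Besov space $B^{\alpha,\infty}_3$ with $\alpha>\frac13$. The Besov regularity is there to justify the energy balance by means of \cite{FGSW}.

Condition \eqref{i2} is satisfied by rarefaction waves, and it also enters the theory of weak--strong uniqueness. Feireisl, Ghoshal and Jana \cite{FGJ} proved that a bounded weak solution without vacuum is unique among dissipative solutions if it satisfies \eqref{i2} and belongs to $B^{\alpha,\infty}_q$, $\alpha>\frac12$, $q\geq\frac{4\gamma}{\gamma-1}$. The later results we know of all keep a hypothesis of this type. Ghoshal, Jana and Koumatos \cite{GJK} treat general systems with $\alpha>\frac12$. Ghoshal and Jana \cite{GJ} reach $\alpha>\frac13$ when \emph{both} solutions have this regularity. Ghoshal, Jana and Wiedemann \cite{GJW} admit certain vacuum states, with exponents above $\frac12$. Concerning the energy balance, Inversi \cite{Inv} recently computed the dissipation of bounded weak solutions without vacuum when $\vu\in L^1_tBD_x$ and $\vr\in L^1_tBV_x$.

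We prove that \emph{no regularity beyond \eqref{i2} is needed}, either for compatibility or for uniqueness. For compatibility we also dispense with the lower bound on the density, the bound on the velocity, and the flatness of the boundary.

Although \eqref{i2} makes $\vu$ a $BV$ function of $x$, it gives no regularity of $\vr$, and $\Div\vu$ may be a singular measure. The work of the pressure $p(\vr)\Div\vu$ is then undefined; this is the chain rule problem of \cite{ADM}. We replace it by $p(\vr)\Div(\kappa_\ep*\vu)$, where $\kappa$ is spread over many scales, and prove two \emph{inequalities}. Asymptotically, the loss of internal energy is at most this work, while the gain of kinetic energy is at least this work, up to a term controlled by the defect.

The results are stated in Section \ref{D}, and Section \ref{V} collects consequences of \eqref{i2}. The two inequalities are proved in Sections \ref{P} and \ref{K}. They are combined in Section \ref{C}, where boundaries are also treated. Section \ref{U} deals with uniqueness.

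\section{Dissipative solutions}\label{D}

Let $\Omega$ be a flat torus, the cube $(-1,1)^N$, or a bounded domain of class $C^\infty$. We extend $|\vm|^2/\vr$ to $\vr=0$ by lower semicontinuity. The initial data $[\vr_0,\vm_0]$ always have finite energy $E_0=K(0)+\cP(0)$.

\begin{Definition}\label{DD}
A pair $0\leq\vr\in C_{\rm weak}([0,T];L^\gamma(\Omega))$, $\vm\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega;R^N))$ with initial value $[\vr_0,\vm_0]$ is a \emph{dissipative solution} if there are
\[
\fR_v\in L^\infty(0,T;\mathcal M^+(\overline\Omega;R^{N\times N}_{\rm sym})),\quad
\fR_p\in L^\infty(0,T;\mathcal M^+(\overline\Omega)),\quad \fR=\fR_v+\fR_p\mathbb I,
\]
such that
\begin{align}
\Big[\intO{\vr\varphi}\Big]_0^\tau&=\int_0^\tau\!\intO{\big[\vr\partial_t\varphi+\vm\cdot\Grad\varphi\big]}\dt,\label{D1}\\
\Big[\intO{\vm\cdot\bfphi}\Big]_0^\tau&=\int_0^\tau\!\intO{\Big[\vm\cdot\partial_t\bfphi+\frac{\vm\otimes\vm}{\vr}:\Grad\bfphi+p(\vr)\Div\bfphi\Big]}\dt\notag\\
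&\quad+\int_0^\tau\!\int_{\overline\Omega}\Grad\bfphi:\D\fR\dt\label{D2}
\end{align}
for all $0<\tau<T$ and all $C^1$ functions $\varphi$, $\bfphi$ with $\bfphi\cdot\vn|_{\partial\Omega}=0$, and, for a.a. $\tau$,
\begin{equation}\label{D3}
K(\tau)+\cP(\tau)+\cD(\tau)\leq E_0,\qquad
\cD=\frac12\int_{\overline\Omega}\D\,{\rm trace}[\fR_v]+\frac1{\gamma-1}\int_{\overline\Omega}\D\fR_p .
\end{equation}
\end{Definition}

This is \cite[Definition 4.1]{BFH}, except that we do not require the total energy to be monotone. Note that $\int_{\overline\Omega}\D\,{\rm trace}[\fR]\leq c_\gamma\cD$, where $c_\gamma=\max\{2,N(\gamma-1)\}$.

We say that the solution has a \emph{one--sided Lipschitz velocity} if $\vm=\vr\vu$ for some $\vu\in L^1((0,T)\times\Omega;R^N)$ that satisfies \eqref{i2} in the sense of distributions, and $\vu\cdot\vn|_{\partial\Omega}=0$. The boundary value is the limit along normal segments. It exists a.e., since by \eqref{i2} the normal component is monotone on these segments up to a linear function.

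\begin{Theorem}[Compatibility]\label{T1}
Let $\Omega$ be a flat torus, the cube, or a smooth bounded domain. Let $[\vr,\vm]$ be a dissipative solution with $\vr_0\in L^\infty(\Omega)$ and with a one--sided Lipschitz velocity.

Then $\fR_v=\fR_p=0$, so $[\vr,\vm]$ is a weak solution of \eqref{i1}. Moreover, $K(\tau)+\cP(\tau)=E_0$ for every $\tau\in[0,T)$.
\end{Theorem}

The second result involves the relative energy
\[
\mathcal E(\tilde\vr,\tilde\vm\,|\,\vr,\vu)=\frac12\frac{|\tilde\vm-\tilde\vr\vu|^2}{\tilde\vr}+P(\tilde\vr)-P'(\vr)(\tilde\vr-\vr)-P(\vr).
\]

\begin{Theorem}[Uniqueness]\label{T2}
Let $\Omega$ be a flat torus or the cube. Let $[\vr,\vm]$ be as in Theorem \ref{T1}, with $\vr\geq\underline\vr>0$ and $\vu\in L^\infty((0,T)\times\Omega;R^N)$.

Then any dissipative solution $[\tilde\vr,\tilde\vm]$, with energy defect $\tilde\cD$, satisfies
\[
\intO{\mathcal E(\tilde\vr,\tilde\vm\,|\,\vr,\vu)(\tau)}+\tilde\cD(\tau)\leq
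\exp\Big(c_\gamma\int_0^\tau d\dt\Big)\intO{\mathcal E\Big(\tilde\vr_0,\tilde\vm_0\,\Big|\,\vr_0,\frac{\vm_0}{\vr_0}\Big)}
\]
for a.a. $\tau$. In particular, $[\vr,\vm]$ is the only dissipative solution with its initial data.
\end{Theorem}

\begin{Remark}
If $\vr,\vu$ are bounded and $\vr\geq\underline\vr>0$, the condition $\vu\cdot\vn=0$ is automatic. Indeed, testing \eqref{D1} with $\varphi\,(1-\dist(x,\partial\Omega)/\delta)_+$ and letting $\delta\to0$ gives $\vr^*\vu\cdot\vn=0$, where $\vr^*\geq\underline\vr$ is a weak limit of averages of $\vr$ over normal segments. Thus Theorem \ref{T1} contains \cite[Theorem 4.5]{BFH}. The Besov solutions of \cite{FGJ} conserve energy by \cite{FGSW}, so Theorem \ref{T2} contains the result of \cite{FGJ}, which is also \cite[Theorem 6.1]{BFH}.
\end{Remark}

\begin{Remark}
We do not know whether Theorem \ref{T1} holds for unbounded $\vr_0$. Theorem \ref{T2} covers neither curved boundaries nor the vacuum states of \cite{GJW}.
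\end{Remark}

\section{One--sided Lipschitz velocity fields}\label{V}

In Sections \ref{V}--\ref{K}, $\Omega$ is a flat torus and the hypotheses of Theorem \ref{T1} hold. Functions on $\Omega$ are identified with periodic functions on $R^N$. Convolutions act in $x$ only, and for a kernel $\chi$ we write $\chi_r$ for its mass preserving rescaling to scale $r$. We let $\eta(\xi)=c\exp(-1/(1-|\xi|^2))$ be the standard mollifier. Thus $\nabla\eta(\xi)=-\omega(\xi)\xi$ with $\omega>0$ in $B_1$. We write $\vr_r=\eta_r*\vr$, and likewise for $\vm$ and $\vu$.

For a.a. $t$, the map $x\mapsto\vu(t,x)+d(t)x$ agrees a.e. with a monotone map. Given $x,y$, we can shift $y$ by a period so that $0<|x-y|\leq C$ and the angle between $y-x$ and $\vu(x)-\vu(y)$ is at most $\pi/3$. Hence $\osc\vu(t)\leq Cd(t)$. After enlarging $d\in L^1(0,T)$ we may therefore assume
\[
d\geq1,\qquad\|\vu(t)\|_{L^\infty}\leq d(t).
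\]

A monotone map $\vw$ on $R^N$ is locally $BV$, and $|D\vw|(B_r)\leq Cr^{N-1}\osc_{B_r}\vw$, see \cite[Section 5]{AA}. Moreover, for any constant vector $\mathbf c$,
\begin{equation}\label{V1}
\sup_{B_r}|\vw-\mathbf c|\leq C\fint_{B_{2r}}|\vw-\mathbf c|\dx,
\end{equation}
because $|\vw(y)-\mathbf c|\geq\frac12|\vw(x)-\mathbf c|$ whenever the angle between $y-x$ and $\vw(x)-\mathbf c$ is at most $\pi/3$. Set
\[
\mu_t=|D\vu(t)|+d(t)\dx,\qquad\mu=\dt\otimes\mu_t,\qquad\alpha_r(t,x)=\osc_{B_r(x)}\vu(t).
\]
By the above and Poincar\'e's inequality, $\mu$ is a finite measure and
\begin{equation}\label{V2}
\alpha_r(t,x)\leq Cr^{1-N}\mu_t(B_{2r}(x)),\qquad\mu_t(B_r(x))\leq Cd(t)r^{N-1}\qquad(r\leq1).
\end{equation}

By Alberti's theorem \cite{Al}, the polar of the singular part of $D\vu$ has rank one. Its symmetric part is non--negative, so there is a unit vector field $\nu$ with
\begin{equation}\label{V3}
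D^s\vu=\nu\otimes\nu\,\mu^s .
\end{equation}
The structure theory of $BV$ functions \cite[Chapter 3]{AFP}, together with \eqref{V1}, gives the following alternative for $\mu$--a.a. $z=(t,x)$. Either $\alpha_r(z)\to0$ as $r\to0$, or $z$ belongs to the \emph{jump set} $J$, where
\begin{equation}\label{V4}
\vu(t,x+r\xi)\to\vu^\pm(z)\ \mbox{ in }L^1_{\rm loc}(\{\pm\xi\cdot\nu\geq0\}),\qquad\vu^+-\vu^-=j\nu,\quad j(z)>0 .
\end{equation}
Let $\overline\vu=\frac12(\vu^++\vu^-)$ on $J$, and let $\overline\vu$ be the limit of $\vu(t,\cdot)$ at the other points. Radial mollifications of $\vu$ converge to $\overline\vu$ $\mu$--a.e. Vol'pert's chain rule reads $D_i(\frac12|\vu|^2)=\overline\vu\cdot D_i\vu$.

The next bound belongs to the linear theory of \cite{BJM,LS}. We include a short proof.

\begin{Lemma}\label{VL}
We have $\vr(t)\leq\overline\vr:=\|\vr_0\|_{L^\infty}\exp(N\|d\|_{L^1})$ for all $t<T$.
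\end{Lemma}

\begin{proof}
Let $\ell(t)=\ep\exp(-\int_0^td)$ and $M(t,x)=\int\eta(\frac{x-y}{\ell(t)})\vr(t,y)\D y$. By \eqref{D1} and monotonicity,
\[
\partial_tM+\vu\cdot\Grad M=\frac1\ell\int\nabla\eta\Big(\frac{x-y}\ell\Big)\cdot\big(\vu(x)-\vu(y)+d(t)(x-y)\big)\vr(y)\D y\leq0 .
\]
Test \eqref{D1} with $b(M)$, where $b(s)=(s-\ep^N\|\vr_0\|_{L^\infty})_+^2$. This gives $\intO{\vr\, b(M)}=0$ at all times. Hence $\vr_{\ell(t)}\leq\overline\vr$ a.e. on $\{\vr(t)>0\}$, and we let $\ep\to0$.
\end{proof}

For $L\geq2$ we define the smooth radial probability kernel $\kappa$ and the field $\vv_\ep$ by
\begin{equation}\label{V5}
\kappa=\frac1{\log L}\int_{1/L}^1\eta_r\frac{\D r}r,\qquad\vv_\ep=\kappa_\ep*\vu .
\end{equation}
Logarithmic averages of mollifiers were used for another purpose by Bresch and Jabin \cite{BJ}. Clearly $\vv_\ep$ satisfies \eqref{i2}, and $\|\Grad\vv_\ep(t)\|_{L^1}\leq Cd(t)$.

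\section{Internal energy}\label{P}

This section does not use the momentum equation. Let $F$ be a $C^1$ function on a compact interval $I$ that contains the range of $\vr$. We assume that
\[
F\quad\mbox{and}\quad f(s)=sF'(s)-F(s)\quad\mbox{are both convex.}
\]
The main example is $F=P$, $f=p$.

\begin{Proposition}\label{PP}
For $0\leq t<s<T$ and $\phi\in C^1(\Omega)$,
\begin{equation}\label{P1}
\Big|\Big[\intO{F(\vr)\phi}\Big]_t^s\Big|\leq C\big(\|\phi\|_{L^\infty}+\|\Grad\phi\|_{L^1}\big)\int_t^sd .
\end{equation}
Moreover, for $0<\tau<T$ and with $C$ independent of $L$,
\begin{equation}\label{P2}
\Big[\intO{F(\vr)}\Big]_0^\tau+\liminf_{\ep\to0}\int_0^\tau\!\intO{f(\vr)\Div\vv_\ep}\dt\geq-\frac C{\log L}.
\end{equation}
\end{Proposition}

The sign in \eqref{P2} comes from the following one--dimensional inequality.

\begin{Lemma}\label{PL}
Let $q:R\to I$ be measurable, and let $q_{a,b}$ be its mean over $(a,b)$. Set
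\[
\Pi_r[q]=\fint_0^rF'(q_{-s,r-s})\,q(r-s)\D s-F(q_{0,r}),\qquad h(s)=(1-|s|)_+ .
\]
Then, for $0<r_0<r_1$,
\[
\int_{r_0}^{r_1}\Pi_r[q]\frac{\D r}r\leq\int_{r_0}^{r_1}\int_Rh_r\,f(q)\D s\,\frac{\D r}r+4\|F\|_{L^\infty}.
\]
\end{Lemma}

\begin{proof}
Consider the locally Lipschitz functions
\[
\Phi(r)=\fint_0^rF(q_{-s,r-s})\D s,\quad\Psi(r)=F(q_{-r,0})+F(q_{0,r}),\quad\Theta(r)=\frac1{r^2}\int_0^rs\Psi(s)\D s .
\]
Since $q_{-s,r-s}=\frac sr\,q_{-s,0}+\frac{r-s}r\,q_{0,r-s}$, convexity of $F$ gives $\Phi\leq\Theta$. Also $r\Theta'+2\Theta=\Psi$. We differentiate $r\Phi$, using $r\partial_rq_{-s,r-s}=q(r-s)-q_{-s,r-s}$, and obtain
\begin{align*}
\Pi_r[q]&=r\Phi'+2\Phi-\Psi+\fint_0^rf(q_{-s,r-s})\D s\\
&=r(\Phi-\Theta)'+2(\Phi-\Theta)+\fint_0^rf(q_{-s,r-s})\D s .
\end{align*}
The middle term is non--positive. By Jensen's inequality, the last term is at most $\int h_rf(q)\D s$. It remains to integrate against $\D r/r$ and to note that $|\Phi|,|\Theta|\leq\|F\|_{L^\infty}$.
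\end{proof}

\begin{proof}[Proof of Proposition \ref{PP}]
Let $\sigma=\partial_tF(\vr)+\Div(F(\vr)\vu)$. We follow Ambrosio \cite{Am} in splitting the commutator and adapting the kernel to $D^s\vu$; see \cite{DRI} for the use of this idea in incompressible fluids. If $\chi$ is a compactly supported $BV$ probability kernel and $A=\chi*\vr$, then \eqref{D1} gives
\begin{equation}\label{P3}
\begin{split}
\partial_tF(A)+\Div(F(A)\vu)&=F(A)\Div\vu-F'(A)\,\mathcal C_\chi,\\
\mathcal C_\chi(x)&=\int\vr(x-\xi)\big(\vu(x-\xi)-\vu(x)\big)\cdot D\chi(\mathrm d\xi).
\end{split}
\end{equation}

\emph{Step 1: The absolutely continuous part.} Take $\chi=\eta_\ep$. At time $t$, the right--hand side of \eqref{P3} has mass at most $Cd(t)$. Letting $\ep\to0$ we get \eqref{P1}.

Write the increment of $\vu$ in $\mathcal C_{\eta_\ep}$ as an integral of $D\vu=D^a\vu+D^s\vu$ along a segment. By continuity of translations in $L^1$, the contribution of $D^a\vu$ converges in $L^1$ to $\vr\,{\rm div}^a\vu$. Every weak limit of the modulus of the other contribution is at most $C\mu^s$. Hence $\sigma$ is a measure and $|\sigma+f(\vr){\rm div}^a\vu|\leq C\mu^s$.

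Let $\pi$ be any weak limit of $f(\vr)\Div\vv_\ep$ along a sequence $\ep\to0$. In the same way, $|\pi-f(\vr){\rm div}^a\vu|\leq C\mu^s$. Therefore
\begin{equation}\label{P4}
|\sigma+\pi|\leq C\mu^s .
\end{equation}

\emph{Step 2: Reduction to one dimension.} Fix a unit vector $e$, and use orthonormal coordinates $x=(x_1,x')$ in which $e=e_1$. Up to a constant, the measure $\lambda_e=|D\vu-e\otimes e\,\mu|$ dominates $D_1u_1-\mu$, $\Div\vu-\mu$, and every $D_ku_i$ with $(i,k)\neq(1,1)$. Fix $0\leq\varphi\in C^1_c((0,T)\times R^N)$. We write $X\simeq Y$ if
\[
\limsup_{\ep\to0}|X-Y|\leq C(L)\int\varphi\D\lambda_e .
\]

Let $\zeta$ be the standard mollifier in $x'$, which is omitted if $N=1$. Let $\hat\vr=\zeta_\ep*_{x'}\vr$, for a Borel representative of $\vr$. We use \eqref{P3} with
\[
\chi(\xi)=\frac1r1_{(-r,0)}(\xi_1)\zeta_\ep(\xi'),\qquad\mbox{where } r/\ep\in[1/L,1]\mbox{ is fixed}.
\]
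Then $A(x)=\fint_0^r\hat\vr(x+se)\D s$ and $D_1\chi=\frac1r(\delta_{-r}-\delta_0)\otimes\zeta_\ep$. Consequently,
\begin{align*}
&\Big|\mathcal C_\chi(x)-\hat\vr(x+re)\frac{u_1(x+re)-u_1(x)}r\Big|\\
&\quad\leq\frac{\overline\vr}r\sum_{y\in\{x,\,x+re\}}\int|u_1(y-\xi')-u_1(y)|\zeta_\ep(\xi')\D\xi'
+\overline\vr\int|\vu'(x-\xi)-\vu'(x)||\nabla_{\xi'}\chi|\D\xi .
\end{align*}
The increments on the right are controlled by derivatives $D_ku_i$ with $(i,k)\neq(1,1)$. So the integral of the right--hand side against $\varphi$ is $\simeq0$.

The difference quotient on the left is the average of $D_1u_1$ over $[x,x+re]$. We move this average to the other factors by Fubini's theorem, which changes $\varphi$ by $O(\ep)$. We then replace $D_1u_1$ and $\Div\vu$ by $\mu$. As the left--hand side of \eqref{P3} tends to $\sigma$, the result is
\[
-\int\varphi\D\sigma\simeq\int\varphi(t,y)\,\Pi_r\big[s\mapsto\hat\vr(t,y+se)\big]\D\mu(t,y).
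\]
Average this over $r\in(\ep/L,\ep)$ with weight $\D r/(r\log L)$. By Lemma \ref{PL} and $f(\hat\vr)\leq\zeta_\ep*_{x'}f(\vr)$, the averaged right--hand side is at most
\begin{equation}\label{P5}
\int\varphi\;(\tilde k\otimes\zeta)_\ep*f(\vr)\D\mu+\frac C{\log L}\int\varphi\D\mu,\qquad\tilde k=\frac1{\log L}\int_{1/L}^1h_r\frac{\D r}r .
\end{equation}

\emph{Step 3: Return to the radial kernel.} Let $k$ and $\overline\eta$ be the integrals of $\kappa$ and $\eta$ with respect to $\xi'$. The function $H(s)=\int_0^s(\overline\eta-h)$ is Lipschitz, and it vanishes at $s=0$ and for $s\geq1$. Since
\[
(k-\tilde k)(s)=\frac{H(L|s|)-H(|s|)}{|s|\log L},
\]
we have $\|k-\tilde k\|_{L^1}\leq C/\log L$. We may therefore replace $\tilde k$ by $k$ in \eqref{P5}.

The integral of $k\otimes\zeta-\kappa$ with respect to $\xi'$ vanishes. Hence $k\otimes\zeta-\kappa=\sum_{i\geq2}\partial_ig_i$ with $g_i\in C_c^\infty(R^N)$, and
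\[
(k\otimes\zeta-\kappa)_\ep*D_1u_1=\sum_{i\geq2}(\partial_1g_i)_\ep*D_iu_1 .
\]
As $k\otimes\zeta$ is even, it follows that
\[
\int\varphi\,(k\otimes\zeta)_\ep*f(\vr)\D\mu\simeq\iint\varphi f(\vr)\,(k\otimes\zeta)_\ep*D_1u_1\dx\dt\simeq\iint\varphi f(\vr)\Div\vv_\ep\dx\dt .
\]

We have shown that $\sigma+\pi\geq-\frac C{\log L}\mu-C(L)\lambda_e$ for every $e$. By \eqref{V3}, the singular part of $\lambda_e$ is $|\nu\otimes\nu-e\otimes e|\mu^s$. In view of \eqref{P4}, we may pass to densities with respect to $\mu^s$ and optimize pointwise over a countable dense set of vectors $e$. This gives
\[
\sigma+\pi\geq-\frac C{\log L}\mu^s .
\]
Finally we evaluate on $(0,\tau)\times\Omega$. This yields \eqref{P2}, thanks to \eqref{P1} and the bound $\|\Div\vv_\ep(t)\|_{L^1}\leq Cd(t)$.
\end{proof}

\section{Kinetic energy}\label{K}

The aim of this section is the following counterpart of \eqref{P2}.

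\begin{Proposition}\label{KP}
For every $L\geq2$ and $0<\tau<T$,
\[
K(\tau)-K(0)\geq\liminf_{\ep\to0}\int_0^\tau\!\intO{p(\vr)\Div\vv_\ep}\dt-c_\gamma\int_0^\tau d\,\cD\dt .
\]
\end{Proposition}

Let $\mathcal T\subset(0,T)$ be a set of full measure on which $\vm(t)=\vr(t)\vu(t)$ and the properties listed in Section \ref{V} hold. By weak lower semicontinuity, $K\leq E_0$ at all times.

\subsection{A lower bound for the increments}

\begin{Lemma}\label{KL1}
If $t\in\mathcal T$ and $t<t'<T$, then $K(t')\geq K(t)-Cd(t)(t'-t)$.
\end{Lemma}

\begin{proof}
Put $d_0=d(t)$. As $0\leq K\leq E_0$, we may assume $t'-t\leq1/(2d_0)$. Let $\vw$ solve
\begin{equation}\label{K1}
\partial_s\vw+\vw\cdot\Grad\vw=0,\qquad\vw(t)=\vv_\ep(t).
\end{equation}
The maps $x\mapsto x+(s-t)\vv_\ep(t,x)$ are strongly monotone, so $\vw$ is smooth for $t\leq s\leq t'$. Along characteristics, $\Grad\vw=M(\mathbb I+(s-t)M)^{-1}$ with $M=\Grad\vv_\ep(t)$. Hence $\mathbb D\vw\geq-4d_0\mathbb I$.

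Let $H(s)=\frac12\intO{|\vm-\vr\vw|^2/\vr}$. By \eqref{D1} and \eqref{D2},
\begin{equation}\label{K2}
\frac{\mathrm d}{\mathrm ds}(K-H)=\intO{\big[\vr(\vu-\vw)\cdot(\partial_s\vw+\vu\cdot\Grad\vw)+p(\vr)\Div\vw\big]}+\int_{\overline\Omega}\Grad\vw:\D\fR .
\end{equation}
Since $\partial_s\vw+\vu\cdot\Grad\vw=(\vu-\vw)\cdot\Grad\vw$, we get
\[
0\leq H(s)\leq H(t)+K(s)-K(t)+Cd_0\int_t^s(1+H).
\]
Here $H(t)\to0$ as $\ep\to0$. Gronwall's lemma gives $H\leq C$, and the claim follows.
\end{proof}

By the lemma, $K+C\int_0^td$ has a non--negative distributional derivative. After removing a null set from $\mathcal T$, this function is non--decreasing on $\mathcal T$. So $K$ has a derivative $K'$ along $\mathcal T$ a.e., and $[K]_{t_1}^{t_2}\geq\int_{t_1}^{t_2}K'$ for $t_1<t_2$ in $\mathcal T$. Let $t_1\to0$, using lower semicontinuity. Then let $t_2\uparrow\tau$ along a sequence with $d(t_2)(\tau-t_2)\to0$, using the lemma again. We obtain
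\begin{equation}\label{K3}
K(\tau)-K(0)\geq\int_0^\tau K'\dt .
\end{equation}

For $\Lambda\geq1$, let $G$ be the set of $t\in\mathcal T\cap(0,\tau)$ such that
\[
d(t)\leq\Lambda,\quad\int_t^{t+h}d\leq\Lambda h,\quad|K(t+h)-K(t)|\leq\Lambda h\quad\mbox{whenever }h>0,\ t+h\in\mathcal T .
\]
These sets increase to a set of full measure in $(0,\tau)$ as $\Lambda\to\infty$. By \eqref{K3} and $\|\Div\vv_\ep(t)\|_{L^1}\leq Cd(t)$, Proposition \ref{KP} reduces to
\begin{equation}\label{K4}
\int_G\big(K'+c_\gamma d\,\cD\big)\dt\geq\liminf_{\ep\to0}\int_G\intO{p(\vr)\Div\vv_\ep}\dt .
\end{equation}
In the rest of this section, constants may depend on $\Lambda$ and $L$.

\subsection{Test functions frozen in time}

Fix $t\in G$ and $t'=t+h\in\mathcal T$. Put
\[
\vU=\vu(t),\qquad\vv=\vv_\ep(t),\qquad\vW(s)=\vu(s)-\vU .
\]
On $[t,t']$ we test \eqref{D2} with $\vv$, and \eqref{D1} with mollifications of the $BV$ function $\phi=\frac12|\vU|^2-\vU\cdot\vv$. We have
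\[
\intO{(\vm\cdot\vv+\vr\phi)(s)}=K(s)-Q(s),\qquad Q(s)=\frac12\intO{\vr(s)\big(|\vu(s)-\vv|^2-|\vU-\vv|^2\big)},
\]
and $Q(t)=0$. Moreover, $D_i\phi=(\overline\vU-\vv)\cdot D_i\vU-\vU\cdot\partial_i\vv$, and $\int_t^{t'}\|\vm\|_{L^\infty}\leq Ch$. Therefore
\begin{equation}\label{K5}
\begin{split}
K(t')-K(t)\geq Q(t')&+\int_t^{t'}\!\intO{\big[\vr\vW\cdot(\vu\cdot\Grad)\vv+p(\vr)\Div\vv\big]}\D s\\
&-c_\gamma d(t)\int_t^{t'}\cD\D s-Ch\int_\Omega|\overline\vU-\vv|\D\mu_t .
\end{split}
\end{equation}
Writing $\vu=\vW+\vU$, we also see that
\begin{equation}\label{K6}
\vr\vW\cdot(\vu\cdot\Grad)\vv\geq-\Lambda\vr|\vW|^2-\Lambda\vr|\vW||\Grad\vv| .
\end{equation}

We use \eqref{K5} twice. First, $\intO{\vr|\vW|^2}\leq C$, $|\vW(s)|\leq d(s)+\Lambda$ and $\|\Grad\vv\|_{L^1}\leq C$. Hence $Q(t')\leq Ch$ uniformly in $\ep$, and letting $\ep\to0$ gives
\begin{equation}\label{K7}
\intO{\vr(t+h)|\vu(t+h)-\vu(t)|^2}\leq Ch\qquad(t\in G,\ t+h\in\mathcal T).
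\end{equation}

Second, fix $0<\theta<\frac12$ and take $\theta\ep<h<2\theta\ep$. We have
\[
\|\Grad\vv\|_{L^\infty}+\|\Grad\vv\|_{L^2}^2+\|\Grad\Div\vv\|_{L^1}\leq C/\ep .
\]
By \eqref{K6} and \eqref{K7}, the convective term in \eqref{K5} is at least $-Ch(h+\sqrt\theta)$. By \eqref{P1} with $F=P$, replacing $p(\vr(s))$ by $p(\vr(t))$ costs at most $Ch\theta$. Finally,
\[
-Q(s)\leq\intO{\vr(s)|\vU-\vv|\big(|\vU-\vv|-|\vu(s)-\vv|\big)_+},
\]
where $|\vU-\vv|(y)\leq C\ep^{1-N}\mu_t(B_{2\ep}(y))$ by \eqref{V2}.

Now divide \eqref{K5} by $h$, average over $h\in(\theta\ep,2\theta\ep)$, and integrate over $t\in G$. Since $\vv_\ep\to\overline\vu$ $\mu$--a.e., dominated convergence gives, as $\ep\to0$,
\begin{equation}\label{K8}
\int_G\big(K'+c_\gamma d\,\cD\big)\dt\geq\int_G\intO{p(\vr)\Div\vv_\ep}\dt-C\sqrt\theta-\frac C{\theta^2}\int_{G\times\Omega}I_\ep\D\mu-o(1).
\end{equation}
Here
\[
I_\ep(t,x)=\fint_t^{t+\ep}\!\fint_{B_{2\ep}(x)}\vr(s)\big(|\vu(t)-\vv_\ep(t)|-|\vu(s)-\vv_\ep(t)|\big)_+\D y\D s\leq C .
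\]

Off the jump set, $I_\ep\leq\overline\vr\,\alpha_{3\ep}\to0$ $\mu$--a.e. For $z=(t,x)$ in $J_G:=J\cap(G\times\Omega)$, put
\[
\cV(z)=\{\vu^+(z),\vu^-(z)\},\qquad g_z=\dist(\vu,\cV(z)),\qquad X_\ep(z)=\fint_t^{t+\ep}\!\fint_{B_{2\ep}(x)}\vr\, g_z\D y\D s .
\]
As $\kappa$ is radial, \eqref{V4} shows that $\vv_\ep(t,x+\ep\xi)$ tends to a convex combination of $\vu^+$ and $\vu^-$ in which $\vu^\pm$ has weight at least $\frac12$ if $\pm\xi\cdot\nu>0$. Thus, in the mean over $B_{2\ep}(x)$,
\[
|\vu(t)-\vv_\ep(t)|=\dist(\vv_\ep(t),\cV(z))+o(1)\leq|\vu(s)-\vv_\ep(t)|+g_z(s)+o(1).
\]
So $I_\ep\leq X_\ep+o(1)$ on $J_G$. Inequality \eqref{K4} now follows from \eqref{K8} and Lemma \ref{KL2} below, on letting first $\ep\to0$ along a suitable sequence and then $\theta\to0$.

\subsection{Persistence of the values at a jump}

\begin{Lemma}\label{KL2}
$\liminf_{\ep\to0}\int_{J_G}X_\ep\D\mu=0$.
\end{Lemma}

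\begin{proof}
All spatial balls are centred at $x$. Since $g_z(s,\cdot)\leq d(s)+\Lambda$, the space--time averages of $g_z$ below are bounded uniformly in $z\in J_G$ and $\ep$.

\emph{Step 1.} Let $c_\ep(s)=\fint_{B_{2\ep}}g_z(s)\D y$. We claim that, for $\mu$--a.a. $z\in J_G$ and every $M\geq2$,
\begin{equation}\label{K9}
\fint_t^{t+\ep}\!\fint_{B_{M\ep}}|g_z-c_\ep(s)|\D y\D s\to0 .
\end{equation}
Let $\mathcal B_r$ be the space--time ball centred at $z$. By \eqref{V2}, $\mu(\mathcal B_r)=O(r^N)$ if $t$ is a Lebesgue point of $d$. For $0<\delta<\frac14$, let $S_\delta$ be the set of $z'\in J$ whose pair of traces $\cV(z')$ is within Hausdorff distance $\delta j(z)$ of $\cV(z)$. By the Besicovitch differentiation theorem, $\mu$--a.a. $z\in J_G$ satisfy $\mu(\mathcal B_r\setminus S_\delta)=o(\mu(\mathcal B_r))$ for all $\delta$.

On $S_\delta$, the jump of $\vu$ is at least $j(z)/2$ and the jump of $g_z$ is at most $\delta j(z)$. So $|D_xg_z|\leq2\delta\mu$ on $S_\delta$, while $|D_xg_z|\leq\mu$ everywhere. Hence $|D_xg_z|(\mathcal B_r)=o(r^N)$, and Poincar\'e's inequality gives \eqref{K9}.

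\emph{Step 2.} Put $q_r(z)=\fint_{B_r}\vr(t)\D y$ and $\ell_k=2^k(2+\Lambda)\ep$. For $t<s<t+\ep$ we have $\int_t^s\|\vu\|_{L^\infty}\leq\Lambda\ep$. Thus \eqref{D1} implies $\int_{B_r}\vr(s)\leq\int_{B_{r+\Lambda\ep}}\vr(t)$, and the same holds with $s$ and $t$ exchanged. It follows that
\begin{equation}\label{K10}
X_\ep\leq Cq_{\ell_0},\qquad q_{\ell_k}\leq2^N\fint_{B_{2\ell_k}}\vr(s)\D y .
\end{equation}
We have $X_\ep\leq\overline\vr\fint_t^{t+\ep}c_\ep\D s$ and $g_z(s)\leq|\vu(s)-\vu(t)|+g_z(t)$. For fixed $k$, relations \eqref{K10}, \eqref{K9} and \eqref{V4} therefore give
\[
q_{\ell_k}X_\ep\leq C\fint_t^{t+\ep}\!\fint_{B_{2\ell_k}}\vr(s)c_\ep(s)\D y\D s
\leq C\fint_t^{t+\ep}\!\fint_{B_{2\ell_k}}\vr(s)|\vu(s)-\vu(t)|\D y\D s+o(1).
\]
On the other hand, by \eqref{V2} and \eqref{K7},
\[
\int_\Omega\fint_{B_{2\ell_k}}\vr(s)|\vu(s)-\vu(t)|^2\D y\D\mu_t(x)\leq\frac{C\ep}{\ell_k}\leq C2^{-k}.
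\]
The Cauchy--Schwarz inequality yields, with $C$ independent of $k$,
\begin{equation}\label{K11}
\limsup_{\ep\to0}\int_{J_G}q_{\ell_k}X_\ep\D\mu\leq C2^{-k/2}.
\end{equation}

\emph{Step 3.} The weight $q_{\ell_k}$ may degenerate near vacuum, so we select a scale. Fix $\delta>0$ and integers $k,n\geq1$. For small $\ep_0$ and $1\leq i\leq n$, let
\[
\ep_i=2^{-ik}\ep_0,\qquad E_i=\{z\in J_G:\ q_{(2+\Lambda)\ep_i}(z)>\delta\}.
\]
The sets $E_i\setminus\bigcup_{l<i}E_l$ are disjoint, so one of them has $\mu$--measure at most $C/n$. Take this $i$ and $\ep=\ep_i$. Outside $E_i$ we have $X_\ep\leq C\delta$ by \eqref{K10}. On $E_l$, $l<i$, we have $q_{\ell_{(i-l)k}}>\delta$, and \eqref{K11} applies. Summing over $l$ and letting $\ep_0\to0$, we get
\[
\liminf_{\ep\to0}\int_{J_G}X_\ep\D\mu\leq C\Big(\delta+\frac1n+\frac{2^{-k/2}}\delta\Big).
\]
Let $k,n\to\infty$ and then $\delta\to0$.
\end{proof}

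This completes the proof of Proposition \ref{KP}.

\section{Vanishing of the defect measures}\label{C}

We now prove Theorem \ref{T1}.

\subsection{The torus}

Combine Proposition \ref{KP} with \eqref{P2} for $F=P$, and let $L\to\infty$. We obtain
\begin{equation}\label{C1}
K(\tau)+\cP(\tau)\geq E_0-C\int_0^\tau d\,\cD\dt\qquad\mbox{for all }\tau<T .
\end{equation}
By \eqref{D3}, $\cD(\tau)\leq C\int_0^\tau d\,\cD\dt$ for a.a. $\tau$. Gronwall's lemma gives $\cD=0$. Then \eqref{C1}, \eqref{D3} and weak lower semicontinuity show that $K+\cP=E_0$ on $[0,T)$.

\subsection{The cube}\label{cube}

We reflect the solution in the faces, with the normal components of $\vm$, $\vu$ odd and the tangential components even. The defects are replaced by the sums of their reflected images. The result is a dissipative solution on the torus of period $4$, because the symmetrization of a periodic test field is tangent to $\partial\Omega$.

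The reflected velocity satisfies \eqref{i2} with the same $d$. To see this, note first that $|u_i|\leq2d$ by \eqref{i2} and the boundary condition. Let $\chi_\delta$ be an even cut--off that removes a $\delta$--neighbourhood of the faces. Then
\begin{equation}\label{C2}
\mathbb D(\chi_\delta\vu)\geq-d\,\mathbb I+\tfrac12(\Grad\chi_\delta\otimes\vu+\vu\otimes\Grad\chi_\delta).
\end{equation}
The last term tends to zero in distributions. For the normal component of $\vu$ this follows from $\vu\cdot\vn=0$, and for the tangential components from parity. The periodic case therefore applies.

\subsection{Smooth domains}

Near $\partial\Omega$, let $b$ be the signed distance, negative in $\Omega$. Let $\vn=\Grad b$, and let $S(x)=x-2b\vn$ be the reflection. Fix a cut--off $\chi$ supported in a thin collar of $\partial\Omega$ and equal to $1$ near $\partial\Omega$.

\emph{Extension.} Take a small $r>0$ depending only on $\Omega$. For $x\in\Omega$ near $\partial\Omega$, the ball $B_r(x-2r\vn)$ lies in a fixed compact subset of $\Omega$, and the segments joining it to $x$ lie in $\Omega$. Monotonicity on these segments and \eqref{V1} give
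\[
|\vu(x)|-2\vu(x)\cdot\vn\leq C(d+\|\vu\|_{L^1(\Omega)}).
\]
The boundary condition gives $\vu\cdot\vn\leq d\,|b|$. So, after enlarging $d$, we have $|\vu|\leq d$.

Outside $\Omega$ we set $\vu=\chi\,(\Grad S)^t(\vu\circ S)$. The symmetric gradient of this field is $\chi(\Grad S)^t(\mathbb D\vu\circ S)\Grad S+O(d)$. Since $\Grad S=\mathbb I-2\vn\otimes\vn+O(|b|)$, the argument in \eqref{C2} shows that $\mathbb D\vu\geq-Cd\,\mathbb I$ in all of $R^N$. We extend $\vr$ by zero and place $\Omega$ in a large torus. Equation \eqref{D1} holds on this torus, so Sections \ref{V} and \ref{P} apply unchanged. In Section \ref{K} we must make the two test fields, $\vv_\ep$ and $\vw$, tangent to $\partial\Omega$.

\emph{The field $\vv_\ep$.} For $x\in\partial\Omega$ and small $r$,
\[
\vu_r\cdot\vn(x)=\int_\Omega\Big[\eta_r(x-y)\vn(x)+\eta_r(x-Sy)|\det\Grad S(y)|\,\Grad S(Sy)\vn(x)\Big]\cdot\vu(y)\D y .
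\]
For $|x-y|\leq Cr$, the difference
\[
|x-Sy|^2-|x-y|^2=4b(y)\,\vn(y)\cdot\big(x-y+b(y)\vn(y)\big)
\]
is $O(r^3)$, and its tangential gradient in $x$ is $O(r^2)$. Hence the bracket is $O(r^{1-N})$, and its tangential gradient is $O(r^{-N})$. Averaging in $r$, we see that $g=(\kappa_\ep*\vu)\cdot\vn|_{\partial\Omega}$ satisfies $|g|\leq C\ep d$ and $|\nabla_{\partial\Omega}g|\leq Cd$, with $C$ independent of $L$.

Put $\mathbf c_\ep=g(x-b\vn)\chi\vn$. Since $g(x-b\vn)$ is constant along normals,
\[
|\mathbf c_\ep|+|\Div\mathbf c_\ep|\leq C\ep d,\qquad|\Grad\mathbf c_\ep|+|\Grad\Div\mathbf c_\ep|\leq Cd .
\]
We use the tangent field $\vv_\ep-\mathbf c_\ep$ in place of $\vv_\ep$. It has the same pointwise limits and blow--ups, and asymptotically the same pressure work. It obeys all the bounds used in \eqref{K5}--\eqref{K8}, except that $c_\gamma$ is replaced by another constant independent of $L$.

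\emph{The field $\vw$.} We replace \eqref{K1} by
\[
\partial_s\vw+\vw\cdot\Grad\vw=-\chi\,(\vw\cdot\Grad^2b\,\vw)\,\vn,\qquad\vw(t)=(\vv_\ep-\mathbf c_\ep)(t),
\]
on an interval of length $c/d_0$ with $c$ small. The characteristics $X$ satisfy $|\dot X|\leq Cd_0$. The difference $Z$ of two characteristics obeys $|\ddot Z|\leq C(d_0^2|Z|+d_0|\dot Z|)$. Thus $\vartheta=Z\cdot\dot Z/|Z|^2$ satisfies
\[
\dot\vartheta\geq-2\vartheta^2-Cd_0^2,\qquad\vartheta(t)\geq-Cd_0 .
\]
For small $c$, it follows that $\vartheta\geq-Cd_0$ on the whole interval. So $\vw$ is smooth and $\mathbb D\vw\geq-Cd_0\mathbb I$. Near $\partial\Omega$ we have $\frac{\mathrm d^2}{\mathrm ds^2}b(X)=0$, so $\vw$ remains tangent to $\partial\Omega$. The new term in \eqref{K2} is bounded by
\[
Cd_0\intO{\vr|\vu-\vw||\vw|}\leq Cd_0(1+H),
\]
and Lemma \ref{KL1} follows as before.

Hence \eqref{C1} holds, and the proof of Theorem \ref{T1} is complete. \qed

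\section{Weak--strong uniqueness}\label{U}

We turn to Theorem \ref{T2}. By Section \ref{cube}, we may assume that $\Omega$ is a torus. By Theorem \ref{T1}, $[\vr,\vm]$ is a bounded weak solution with constant energy. We first show that it has some regularity automatically. Let
\[
\psi=\eta_{1/2}-\eta,\qquad\beta_r(t,x)=\fint_{B_r(x)}\fint_{B_r(x)}|\vr(t,y)-\vr(t,y')|\D y\D y' .
\]
For a function $g$ we write $[g]$ for the difference of its values at the two points of a double integral.

\begin{Lemma}\label{UL1}
The velocity has no jumps, that is, $\mu(J)=0$.
\end{Lemma}

\begin{proof}
Fix $\tau<T$. We work on $(0,\tau)$.

\emph{Step 1: Conservation of energy rules out oscillations of $\vr$ at jumps.} Set
\[
\Gamma(r)=r^{-N-2}\int_0^\tau\!\int_\Omega\int_{R^N}\omega\Big(\frac{x-y}r\Big)(\vu(x)-\vu(y))\cdot(x-y)\,[\vr]^2\D y\dx\dt .
\]
Test \eqref{D1} with $\kappa_\ep*\vr$, symmetrize, and use $2\vr(x)\vr(y)=\vr(x)^2+\vr(y)^2-[\vr]^2$. This gives
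\[
\Big[\intO{\vr\,\kappa_\ep*\vr}\Big]_0^\tau+\int_0^\tau\!\intO{\vr^2\Div\vv_\ep}\dt=\frac1{2\log L}\int_{\ep/L}^\ep\Gamma(r)\frac{\D r}r .
\]
For small $c>0$, both $F(s)=P(s)-cs^2$ and $f(s)=p(s)-cs^2$ are convex on $[\underline\vr,\overline\vr]$. Add $c$ times the last identity to \eqref{P2}, and apply Proposition \ref{KP}. We get
\[
0=[K+\cP]_0^\tau\geq\frac c2\liminf_{r\to0}\Gamma(r)-\frac C{\log L}.
\]
Hence $\liminf_{r\to0}\Gamma(r)\leq0$. By \eqref{i2} and continuity of translations, the negative part of the integrand of $\Gamma$ contributes $o(1)$. So, along a sequence $\ep=r/12\to0$,
\[
\ep^{-N-2}\int_0^\tau\!\iint_{|y-y'|<6\ep}\big|[\vu]\cdot(y-y')\big|\,[\vr]^2\D y\D y'\dt\to0 .
\]
Use \eqref{V2} on each set $\{d\leq\Lambda\}$ and pass to a subsequence. Then
\[
\fint_{B_{3\ep}(x)}\fint_{B_{3\ep}(x)}\Big|[\vu]\cdot\frac{y-y'}\ep\Big|\,[\vr]^2\D y\D y'\to0\qquad\mu\mbox{--a.e.}
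\]
At a jump point, \eqref{V4} shows that the rescaled first factor has a limit which is positive a.e. on pairs lying in opposite half--balls. So the mean of $|[\vr]|$ over such pairs tends to zero, and $\beta_{3\ep}\to0$ by the triangle inequality. Off $J$ we have $\alpha_{3\ep}\to0$. Using \eqref{V2}, we conclude that
\begin{equation}\label{U1}
\int_0^\tau\!\intO{\alpha_\ep^2\beta_\ep}\dt\leq C\ep\int_{(0,\tau)\times\Omega}\alpha_{3\ep}\beta_{3\ep}\D\mu=o(\ep)
\end{equation}
along this sequence.

\emph{Step 2: A jump creates such oscillations.} Define
\[
Y_0=\psi_\ep*\vr,\qquad Y_1=\ep\Div(\psi_\ep*\vu),\qquad Y_2=\ep\Div(\psi_\ep*\vm)-\ep\frac{\vm_\ep}{\vr_\ep}\cdot\Grad Y_0 .
\]
Since $\int\psi=0$, we have
\[
|Y_1|+|Y_2|\leq C\alpha_\ep,\qquad|Y_0|+|Y_2-\vr_\ep Y_1|+|\ep\partial_tY_0+Y_2|\leq C\beta_\ep .
\]
The fluxes in \eqref{i1} are bounded, so $Y_2$ and $\ep\partial_tY_0$ are Lipschitz in $t$ with constant $C/\ep$. For fixed $x$ and $t'=t+\theta\ep$, $0<\theta<1$, it follows that
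\begin{align*}
C\alpha_\ep(t')&\geq\underline\vr|Y_1(t)|-C\theta-C\beta_\ep(t),\\
C\beta_\ep(t')&\geq\theta\big(\underline\vr|Y_1(t)|-C\theta\big)-C\beta_\ep(t).
\end{align*}
Fix $0<\delta<1$, and let $\theta$ be a small multiple of $\delta$. Suppose $|Y_1(t,x)|\geq\delta$. Then either $\beta_\ep(t)\geq c\delta^2$, or else $\alpha_\ep(t')\geq c\delta$ and $\beta_\ep(t')\geq c\delta^2$. So $\alpha_\ep^2\beta_\ep\geq c\delta^4$ at $(t,x)$ or at $(t',x)$. By \eqref{U1}, for every $\tau'<\tau$ the set $\{|Y_1|\geq\delta,\ t<\tau'\}$ has Lebesgue measure $o(\ep)$.

The function $Y_1$ is Lipschitz in $x$ with constant $C/\ep$. Hence \eqref{V2} implies
\[
\mu\{|Y_1|\geq2\delta,\ d\leq\Lambda,\ t<\tau'\}\leq\frac{C(\delta,\Lambda)}\ep\big|\{|Y_1|\geq\delta,\ t<\tau'\}\big|\to0 .
\]
On $J$, however, \eqref{V4} gives $Y_1\to j\int_{\nu^\perp}\psi=j\int_{\nu^\perp}\eta>0$. As $\delta$, $\Lambda$ and $\tau'<\tau<T$ are arbitrary, $\mu(J)=0$.
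\end{proof}

\begin{Lemma}\label{UL2}
Let $V=(\vr,\vm)$ and $e_\ep(t,x)=\frac1\ep\fint_{B_\ep(x)}|V(t,y)-V(t,x)|^2\D y$. Then $e_\ep\to0$ in $L^1((0,\tau)\times\Omega)$ for every $\tau<T$.
\end{Lemma}

\begin{proof}
By \eqref{V2} and Lemma \ref{UL1},
\begin{equation}\label{U2}
\int_0^\tau\!\intO{\alpha_\ep^2}\dt\leq C\ep\int\alpha_{3\ep}\D\mu=o(\ep).
\end{equation}
For the density we use a localized form of Lions' test function $\Grad\Delta^{-1}\vr$ \cite{Li}. As $\psi$ is radial with zero mean, $\psi=\Delta\Psi$ for a smooth radial $\Psi$ supported in $\overline B_1$. Test \eqref{D2} with $\bfphi=\ep^2\Grad\Psi_\ep*\vr$, use \eqref{D1}, and symmetrize. We get
\begin{align*}
\int_0^\tau\!\intO{p(\vr)\,\psi_\ep*\vr}\dt&=\Big[\intO{\vm\cdot\bfphi}\Big]_0^\tau\\
&\quad-\frac{\ep^2}2\int_0^\tau\!\iint\vr(x)\vr(y)\nabla^2\Psi_\ep(x-y):[\vu]\otimes[\vu]\D y\dx\dt .
\end{align*}
The last term is $o(\ep)$ by \eqref{U2}. So is the first term on the right, since $|\bfphi|\leq C\ep\beta_\ep$. Now set
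\[
Z(\ep)=\int_0^\tau\!\intO{p(\vr)(\vr-\vr_\ep)}\dt=\frac12\int_0^\tau\!\iint\eta_\ep(x-y)[p(\vr)][\vr]\D y\dx\dt .
\]
We have shown $Z(\ep)-Z(\ep/2)=o(\ep)$. Since $Z(0+)=0$, summation over dyadic scales gives $Z(\ep)=o(\ep)$. As $[p(\vr)][\vr]\geq p'(\underline\vr)[\vr]^2$, the claim follows from the bound on $Z(2\ep)$ and \eqref{U2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
From now on $d$ is the original function in \eqref{i2}. As in \cite{FGJ}, we combine the relative energy method \cite{Da} with a commutator estimate of the type introduced in \cite{CET}. Our commutators are small only in $L^1$, so we first reduce to a bounded competitor.

\emph{Step 1.} For $\delta>0$, the pair $[r,\mathbf q]=[\tilde\vr_\delta,\tilde\vm_\delta]$ satisfies \eqref{D1}, \eqref{D2} with the defects
\[
\fR_v^\delta=\eta_\delta*\Big(\tilde\fR_v+\frac{\tilde\vm\otimes\tilde\vm}{\tilde\vr}\Big)-\frac{\mathbf q\otimes\mathbf q}r,\qquad
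\fR_p^\delta=\eta_\delta*\big(\tilde\fR_p+p(\tilde\vr)\big)-p(r).
\]
They are non--negative by Jensen's inequality; this is the convexity of the solution set observed in \cite{BFH}. The total energy, defects included, is unchanged, so it is at most $\tilde E_0$. Moreover, $r$, $|\mathbf q|^2/r$ and both defects are bounded by a constant $C(\delta)$.

\emph{Step 2.} For any function $\Phi$ that is $C^2$ near the closed convex hull of the range of $V$,
\[
|\Grad(\Phi(V_\ep)-\eta_\ep*\Phi(V))|\leq Ce_\ep .
\]
Indeed, at a given point $x$ we may subtract from $\Phi$ its first order Taylor polynomial at $V(x)$, and then each of the two terms is bounded by $Ce_\ep$. Apply this to the momentum flux and to $\Phi=\vm/\vr$. For $\vw=\vm_\ep/\vr_\ep$ we find
\begin{gather*}
\partial_t\vr_\ep+\Div(\vr_\ep\vw)=0,\qquad\partial_t\vw+\vw\cdot\Grad\vw+\Grad P'(\vr_\ep)=\mathbf f_\ep,\\
|\mathbf f_\ep|\leq Ce_\ep,\qquad\mathbb D\vw\geq-(d+Ce_\ep)\mathbb I .
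\end{gather*}

\emph{Step 3.} Let
\[
\mathcal H(t)=\tilde E_0+\intO{\Big[-\mathbf q\cdot\vw+r\Big(\frac12|\vw|^2-P'(\vr_\ep)\Big)+p(\vr_\ep)\Big]} .
\]
For a.a. $t$, $\mathcal H$ dominates the sum of $\intO{\mathcal E(r,\mathbf q\,|\,\vr_\ep,\vw)}$ and the energy defect of $[r,\mathbf q]$. By \eqref{D1}, \eqref{D2} and Step 2,
\begin{align*}
\mathcal H'=&-\intO{\mathbb D\vw:\Big[\frac{(\mathbf q-r\vw)\otimes(\mathbf q-r\vw)}r+\big(p(r)-p'(\vr_\ep)(r-\vr_\ep)-p(\vr_\ep)\big)\mathbb I+\fR^\delta\Big]}\\
&-\intO{\mathbf f_\ep\cdot(\mathbf q-r\vw)} .
\end{align*}
The matrix in brackets is positive semi--definite and bounded by $C(\delta)$. The integral of its trace is at most $c_\gamma\mathcal H$. Hence
\[
\mathcal H'\leq c_\gamma d\,\mathcal H+C(\delta)\intO{e_\ep}.
\]
Apply Gronwall's lemma, let $\ep\to0$ using Lemma \ref{UL2}, and then let $\delta\to0$. The limit of $\mathcal H(0)$ is the initial relative energy. By \eqref{D3}, the limit of $\mathcal H(\tau)$ dominates $\intO{\mathcal E(\tilde\vr,\tilde\vm\,|\,\vr,\vu)(\tau)}+\tilde\cD(\tau)$ for a.a. $\tau$.
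\end{proof}

\end{document}
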